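# Inverse scattering approach and energy growth for the higher-order dispersive nonlinear Schrödinger equation with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher-order dispersive nonlinear Schrödinger equation with nonzero boundary conditions is studied with no assumption on the number or order of the zeros of the scattering coefficients, and spectral singularities are allowed. For perturbations of the background that decay exponentially on one side, we prove a dichotomy. Either the solution is a reflection-less multi-breather with finitely many poles of arbitrary order, and its Ginzburg–Landau energy is bounded for all time, or its energy is at least $c|t|-K$ at every time. The rate $c>0$ does not depend on the size of the perturbation. In particular, every nonzero compactly supported perturbation of the plane wave or of a multi-breather moves away from it in $L^2$ at least like $|t|^{1/2}$. For perturbations that are only integrable, nonzero reflection at one point of the unstable band forces the energy to reach $ct/\log\log t$ on arbitrarily late dyadic time intervals. The focusing nonlinear Schrödinger equation is included.

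**Keywords:** Higher-order dispersive nonlinear Schrödinger equation; Nonzero boundary conditions; Inverse scattering transform; Modulational instability.

## 1. Introduction

The focusing nonlinear Schrödinger (NLS) equation
$$iu_t+u_{xx}+2|u|^2u=0 \tag{1.1}$$
describes slowly modulated waves in optics, fluids and plasmas. Its plane waves are modulationally unstable, yet they carry large families of breathers. It is natural to ask which localized disturbances remain a finite collection of breathers and which develop the instability.

We consider this question for the higher-order dispersive NLS (HDNLS) equation, which arises for Heisenberg spin chains [2] and for short optical pulses. We impose nonzero boundary conditions (NZBCs). After removing the rotation of the background and scaling its amplitude to one, the problem reads
$$
\begin{gathered}
iq_t+q_{xx}+2(|q|^2-1-3\tau)q+\tau\big(q_{xxxx}+8|q|^2q_{xx}+2q^2q^*_{xx}+4q|q_x|^2+6q^*q_x^2+6|q|^4q\big)=0,\\
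\lim_{x\to\pm\infty}q(x,t)=q_\pm,\qquad |q_\pm|=1 .
\end{gathered}\tag{1.2}
$$
Here $\tau$ is any real number, and $\tau=0$ corresponds to (1.1).

The inverse scattering transform (IST) for (1.1) with NZBCs is due to Biondini and Kovačič [3], and double poles were added in [4]. Li, Tian and Yang [1] developed the IST for (1.2) with simple and double poles and constructed the reflection-less solutions. Wen, Fan and Chen [5] extended these formulas to poles of any order.

When the reflection coefficient is nonzero, Biondini and Fagerstrom [6] identified its exponential growth on the branch cut as the mechanism of the instability. Long-time asymptotics were then obtained by steepest descent in [7, 8, 10] for (1.1) and in [9] for (1.2). These works assume an empty discrete spectrum or one pair of simple eigenvalues, and they exclude spectral singularities.

We measure the disturbance by
$$
E(q)=\inf_{\alpha}\int_{\mathbb R}\big(\alpha_x^2+|q-e^{i\alpha}|^2\big)dx,\qquad
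H(q)=\int_{\mathbb R}\big(|q_x|^2+(|q|^2-1)^2\big)dx, \tag{1.3}
$$
where $\alpha$ runs over real functions in $H^1_{\rm loc}$. Both functionals allow the different phases that a train of breathers leaves behind. The functional $E$ is the weaker one, since $E\le185H$ (Lemma 1).

This work has two aims. The first is to show that reflection on the unstable band forces $E$ to grow, whatever the discrete spectrum may be (Theorem 3.1). The second, which is the main result, is to classify all solutions whose initial perturbation decays exponentially on one side (Theorem 4.3):
$$
\text{either } q \text{ is a finite multi-breather and } \sup_t H<\infty,\qquad\text{or } E\ge c|t|-K \text{ for all } t .
$$
Thus the solutions of [1], completed by those with higher-order poles, are the only ones in this class that escape the instability.

In Section 2, we recall the direct scattering problem and estimate the Jost functions and their time evolution in terms of $E$. In Section 3, we treat integrable perturbations. In Section 4, we treat exponentially decaying perturbations and reflection-less potentials. Section 5 compares the results with earlier work and states what remains open.

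## 2. The HDNLS equation with NZBCs: direct scattering and energy estimates

Throughout, $q$ is a smooth solution of (1.2) on $\mathbb R\times I$, where $I$ is an interval containing $0$. It attains the boundary conditions in the sense usual for the IST:

- $q(\cdot,t)-q_\pm\in L^1(\mathbb R_\pm)$ for every $t\in I$;
- $\partial_x^j(q-q_\pm)\to0$ as $x\to\pm\infty$ for $0\le j\le3$, locally uniformly in $t$.

We write $E(t)=E(q(\cdot,t))$, which is finite. Constants $c,C>0$ depend only on $\tau$ and on the indicated subsets of the spectral plane. Constants $K\ge1$ may also depend on $q(\cdot,0)$, but never on $t$ or $I$. We put
$$\Delta(t)=E(t)+K,$$
and enlarge $K$ finitely many times as needed.

### 2.1. Lax pair and uniformization coordinate

Equation (1.2) is the compatibility condition of $\phi_x=X\phi$, $\phi_t=T\phi$, where
$$
X=-ik\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad
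T=\begin{pmatrix}T_1(k)&T_2(k)\\-T_2(k^*)^*&-T_1(k)\end{pmatrix},
$$
$$
\begin{aligned}
T_1={}&8i\tau k^4-2ik^2(1+2\tau|q|^2)+2\tau k(q^*q_x-qq_x^*)+i(|q|^2-1)+3i\tau(|q|^4-1)\\
&+i\tau(q^*q_{xx}+qq^*_{xx}-|q_x|^2),\\
T_2={}&-8\tau k^3q-4i\tau k^2q_x+2k(q+\tau q_{xx}+2\tau|q|^2q)+iq_x+i\tau(q_{xxx}+6|q|^2q_x).
\end{aligned}
$$
The sign of the term of $T_1$ linear in $k$ is that of [9]; it is misprinted in [1]. As $x\to\pm\infty$, we have $X\to X_\pm$ and $T\to\omega X_\pm$, with $\omega=-8\tau k^3+(2+4\tau)k$.

As in [1, 3], set
$$
k=\tfrac12(z-z^{-1}),\quad \lambda=\tfrac12(z+z^{-1}),\quad \Omega=\lambda\omega,\quad\theta=\lambda x+\Omega t,
$$
$$
D_\pm=\{z:\pm\operatorname{Im}\lambda>0\},\qquad \Sigma=\mathbb R\cup\{|z|=1\}.
$$
The map $z\mapsto-1/z$ fixes $k$ and changes the sign of $\lambda$. On the unit circle,
$$\operatorname{Im}\Omega(e^{i\beta})=\cos\beta\sin\beta\,(2+4\tau+8\tau\sin^2\beta).$$
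This function takes both signs on $(0,\pi)$ for every $\tau$. We call
$$\Gamma=\{e^{i\beta}:0<\beta<\pi,\ \operatorname{Im}\Omega(e^{i\beta})>0\}$$
the *unstable band*. It does not contain $i$, and for $\tau\ge0$ it is the open quarter circle in the first quadrant.

### 2.2. Jost functions and scattering matrix

Let $Y_\pm=\mathbb I-(i/z)\sigma_3Q_\pm$ and $\gamma=\det Y_\pm=1+z^{-2}$. The Jost functions $\phi_\pm=\mu_\pm e^{-i\theta\sigma_3}$ solve the $x$-equation with $\mu_\pm\to Y_\pm$ as $x\to\pm\infty$. Their columns are denoted by $\phi_{\pm,j}$. The following facts come from the Volterra equations [1, 3].

**(J1)** The columns $\mu_{-,1},\mu_{+,2}$ are analytic in $D_+$, and $\mu_{+,1},\mu_{-,2}$ are analytic in $D_-$. They are continuous up to $\Sigma\setminus\{0,\pm i\}$. In the closures of their domains, they tend to the corresponding columns of $\mathbb I$ as $z\to\infty$ and are $O(1/z)$ as $z\to0$.

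**(J2)** The scattering matrix defined by $\phi_+=\phi_-S$ satisfies
$$
\gamma s_{11}=\mathrm{Wr}(\phi_{+,1},\phi_{-,2}),\quad W:=\gamma s_{22}=\mathrm{Wr}(\phi_{-,1},\phi_{+,2}),\quad \gamma s_{12}=\mathrm{Wr}(\phi_{+,2},\phi_{-,2}).
$$
The entries $s_{11},s_{22}$ tend to $1$ as $z\to\infty$, and to constants of modulus one as $z\to0$.

**(J3)** We have $\mu_\pm(z)=-(i/z)\mu_\pm(-1/z)\sigma_3Q_\pm$. For real $z\neq0$, the matrix $\mu_\pm$ has the form $\left(\begin{smallmatrix}a&-b^*\\b&a^*\end{smallmatrix}\right)$. On $\Sigma$, $|s_{12}(z)|=|s_{21}(z^*)|=|s_{12}(-1/z^*)|$.

The potential is called *reflection-less* if $s_{12}\equiv0$ on $\Sigma$.

The solution of the $t$-equation at fixed $x$ tends to $e^{t\omega X_\pm}$ as $x\to\pm\infty$. Hence the Jost functions also solve the $t$-equation, and $S$ does not depend on $t$. Let $V(t,s;z)$ be the solution of the $t$-equation at $x=0$ with $V(s,s;z)=\mathbb I$. It is an entire function of $k$ with determinant one, and
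$$\phi_{\pm,j}(0,t;z)=V(t,s;z)\,\phi_{\pm,j}(0,s;z). \tag{2.1}$$

### 2.3. Estimates of the Jost functions

We begin with a form of a familiar description of the Gross–Pitaevskii energy space (compare [14]).

**Lemma 1.** *For every $q\in H^1_{\rm loc}(\mathbb R)$, $E(q)\le185H(q)$.*

*Proof.* Let $e_n$ be the part of $H$ coming from $[n,n+1]$. On this interval, $|q(x)-q(n)|\le e_n^{1/2}$ and $||q|-1|\le2e_n^{1/2}$. Choose $\alpha(n)$ with $q(n)=|q(n)|e^{i\alpha(n)}$ and $|\alpha(n+1)-\alpha(n)|\le\pi$, and interpolate linearly. On $[n,n+1]$ we get
$$|q-e^{i\alpha(n)}|\le3e_n^{1/2},\qquad |e^{i\alpha(n+1)}-e^{i\alpha(n)}|\le5e_n^{1/2}.$$
Hence $|\alpha_x|\le8e_n^{1/2}$ and $|q-e^{i\alpha}|\le11e_n^{1/2}$. Sum over $n$. ∎

Fix a time and a phase $\alpha$, and put
$$p=qe^{-i\alpha}-1,\qquad b=|\alpha_x|+|p|.$$
Let $Y$ and $X_0$ be the matrices $Y_+$ and $X_+$ for $q_+=1$, so that $X_0=-i\lambda Y\sigma_3Y^{-1}$. Take $|z|>1$ with $\operatorname{Im}z>0$, and let $\psi\ne0$ solve $\psi_x=X\psi$. Then $e^{-i\alpha\sigma_3/2}\psi$ solves the system with matrix $X_0+X_1$, where
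$$X_1=\begin{pmatrix}-i\alpha_x/2&p\\-p^*&i\alpha_x/2\end{pmatrix}.$$
Since $(Y^{-1}X_1Y)_{11}=\frac{i}{2\lambda}\operatorname{tr}(X_0X_1)$, the vector $v=Y^{-1}e^{-i\alpha\sigma_3/2}\psi$ satisfies
$$
v_x=\big(-i(\lambda+\nu)\sigma_3+R\big)v,\qquad \nu=\frac{k\alpha_x/2+\operatorname{Re}p}{\lambda}. \tag{2.2}
$$
Here $R$ is off-diagonal. For bounded $z$ we have $\|Y\|\le2$, $\|Y^{-1}\|\le C/|\lambda|$ and $|\nu|+\|R\|\le Cb/|\lambda|$.

Let $\mathcal R=\{z:\operatorname{Im}z>0,\ \frac14\le|z|\le4\}$. This set is invariant under $z\mapsto-1/z$.

**Theorem 2.1.** *For each $t$ there are real numbers $\vartheta(t),m(t)$, with $\vartheta(0)=m(0)=0$, such that the function*
$$h_t(z)=t\,\Omega(z)-\frac{k\,\vartheta(t)+m(t)}{\lambda}$$
*satisfies, for $z\in\mathcal R$ with $|z|>1$,*
$$
\log|\phi_{+,2}(0,t;z)|\le-\operatorname{Im}h_t+\frac{C\Delta(t)}{(\operatorname{Im}\lambda)^3},\qquad
\log|\phi_{-,1}(0,t;z)|\le\operatorname{Im}h_t+\frac{C\Delta(t)}{(\operatorname{Im}\lambda)^3}. \tag{2.3}
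$$

*Proof.* Choose $\alpha$ with $\int(\alpha_x^2+|p|^2)\le E(t)+1$. From (2.2),
$$
\tfrac12\partial_x|v|^2\le\operatorname{Im}(\lambda+\nu)|v|^2-2\operatorname{Im}\lambda\,|v_2|^2+\frac{Cb}{|\lambda|}|v||v_2| .
$$
The same bound holds for $-\frac12\partial_x|v|^2$ with $v_1$ in place of $v_2$. Completing the square gives
$$
\big|\partial_x\log|v|\big|\le\operatorname{Im}(\lambda+\nu)+\frac{Cb^2}{|\lambda|^2\operatorname{Im}\lambda}. \tag{2.4}
$$

Since $e^{i\alpha}-q_\pm\in H^1(\mathbb R_\pm)$, the function $\alpha$ has limits at $\pm\infty$. Also $2\operatorname{Re}p=|q|^2-1-|p|^2$ is integrable. We can therefore define
$$
\vartheta_\pm=\tfrac12\int_{\mathbb R_\pm}\alpha_x\,dx,\qquad m_\pm=\int_{\mathbb R_\pm}\operatorname{Re}p\,dx,\qquad \ell_\pm=\frac{k\vartheta_\pm+m_\pm}{\lambda},
$$
where the first integral is improper. Integrate (2.4) from $\pm\infty$ to $0$ and use the normalization of the Jost functions. With $\varrho=C(1+E(t))/(\operatorname{Im}\lambda)^3$, this yields
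$$
\log|\phi_{+,2}(0,t)|\le-t\operatorname{Im}\Omega+\operatorname{Im}\ell_++\varrho,\qquad
\log|\phi_{-,1}(0,t)|\le t\operatorname{Im}\Omega+\operatorname{Im}\ell_-+\varrho. \tag{2.5}
$$

It remains to bound $\ell_++\ell_-$. Equation (1.2) gives
$$
\partial_t|q|^2=-2\partial_x\operatorname{Im}\big[q^*q_x+\tau(q^*q_{xxx}-q_x^*q_{xx}+6|q|^2q^*q_x)\big].
$$
Thus $\int(|q|^2-1)dx$ is conserved, and $|m_++m_-|\le C\Delta(t)$. Adding the two inequalities (2.5) gives
$$\operatorname{Im}(\ell_++\ell_-)\ge\log|W|-2\varrho .$$
The function $\operatorname{Im}(k/\lambda)$ is not identically zero and changes sign under $z\mapsto-z^*$. Fix two small closed discs in $\mathcal R\cap\{|z|>1\}$ on which it is positive and negative, respectively. In each, choose a point where $W\ne0$. Evaluating the last inequality at these two points gives $|\vartheta_++\vartheta_-|\le C\Delta(t)$.

Now (2.3) follows with $\vartheta=\vartheta_+$ and $m=m_+$. At $t=0$ these two numbers can be absorbed in $K$. ∎

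### 2.4. Estimates of the time evolution

Write $V(t,s)=\Phi(t)\Phi(s)^{-1}$, where $\Phi=(\phi_{-,1},\phi_{+,2})$ at $x=0$ and $\det\Phi=W$. Theorem 2.1 gives
$$
0\le\log\|V(t,s;z)\|\le|\operatorname{Im}(h_t-h_s)|+\frac{C(\Delta(t)+\Delta(s))}{|\operatorname{Im}\lambda|^3}+\log^+\frac2{|W|}. \tag{2.6}
$$
For $|z|<1$ we interpret $W(z)$ as $W(-1/z)$. Since $V(-1/z)=V(z)$ and $h_t(-1/z)=-h_t(z)$, inequality (2.6) holds throughout $\mathcal R\setminus\Sigma$.

The right-hand side of (2.6) is singular on the unit circle and at the eigenvalues, whereas $\log\|V\|$ is subharmonic across both. The next lemma removes these singularities. It rests on the mean-value inequality of Hardy–Littlewood and Fefferman–Stein [15].

**Lemma 2.** *Let $\mathcal K'\subset\mathcal R\setminus\{i\}$ be a compact neighbourhood of a compact set $\mathcal K$. Let $u\ge0$ be continuous on $\mathcal K'$ and subharmonic in its interior. If*
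$$u\le A|\operatorname{Im}\lambda|^{-3}+\log^+(2/|W|)\quad\text{on }\mathcal K'\setminus\Sigma,$$
*then $u\le CA+K$ on $\mathcal K$.*

*Proof.* Take a closed disc $B(a,r)\subset\mathcal K'$. Let $z'$ maximize $(r-|z-a|)^8u(z)$ on it. We may assume that the maximum is positive, and we put $\rho=(r-|z'-a|)/2$. On $B(z',\rho)$ we have $u\le2^8u(z')$, so
$$u(z')\le\frac{(2^8u(z'))^{3/4}}{\pi\rho^2}\int_{B(a,r)}u^{1/4}.$$
Consequently
$$r^2u(a)^{1/4}\le4\rho^2u(z')^{1/4}\le C\int_{B(a,r)}u^{1/4}.$$

The function $|\operatorname{Im}\lambda|=\frac12\operatorname{Im}z\,\big|1-|z|^{-2}\big|$ vanishes only to first order on the circle. Hence $|\operatorname{Im}\lambda|^{-3/4}$ is integrable on $\mathcal K'$. On each side of the circle, $W$ is analytic, not identically zero, and bounded near $\mathcal K'$. The logarithm of the modulus of such a function is locally integrable with respect to area, up to an analytic boundary arc. The lemma follows. ∎

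The numbers $\vartheta$ and $m$ are integrals over a half-line, and they are not controlled by $E$ for a general potential. For a solution, the branch point $z=i$ controls them.

**Theorem 2.2.** *For every $\eta>0$,*
$$|\vartheta(t)|+|m(t)|\le\eta|t|+C_\eta E(t)+K_\eta .$$

*Proof.* Put $L=|\vartheta(t)|+|m(t)|$ and $F=\log\|V(t,0)\|$. Apply Lemma 2 and (2.6) on the annulus $\frac14\le|z-i|\le\frac34$. This gives
$$F\le C(|t|+L+\Delta(t))$$
on the circle $|z-i|=\frac12$. By the maximum principle, the same bound holds inside it.

Since $\det V=1$, we have $\|V\|=\|V^{-1}\|$. Hence $F\ge\log|\psi(0,0)|-\log|\psi(0,t)|$ for $\psi=\phi_{+,2}$ and for $\psi=\phi_{-,1}$. Use this and (2.3) at the two points
$$z=i+\sigma e^{i\pi/4},\qquad z=i+\sigma e^{3i\pi/4},$$
with $\sigma>0$ small. There $\operatorname{Im}\lambda\ge\sigma/2$, and we find
$$|\operatorname{Im}h_t|\le C(|t|+L)+C\sigma^{-3}\Delta(t)+K_\sigma .$$

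On the other hand,
$$h_t(z)=-\frac{m+i\vartheta}{z-i}+O(|t|+L)\qquad\text{near } z=i.$$
At the two points, the imaginary parts of the leading term have moduli $|\vartheta\mp m|/(\sqrt2\sigma)$. The larger of these is $L/(\sqrt2\sigma)$. Therefore
$$L\le C\sigma(|t|+L)+C\sigma^{-2}\Delta(t)+K_\sigma .$$
Choose $\sigma$ small in terms of $\eta$. ∎

Fix $z_0\in\Gamma$ and a closed disc $B$ centred at $z_0$. We take $B$ so small that the concentric disc $2B$ lies in $\mathcal R\setminus\{i\}$ and $\operatorname{Im}\Omega\ge2g$ on $2B$ for some $g>0$. On $B\setminus\Sigma$ define
$$\psi(t;z)=\begin{cases}\phi_{+,2}(0,t;z),&|z|>1,\\ \phi_{-,2}(0,t;z),&|z|<1.\end{cases}$$
By (J3), $\phi_{-,2}(z)=-(iq_-/z)\phi_{-,1}(-1/z)$. So (2.3) gives, on both halves of $B$,
$$\log|\psi(t;z)|\le-\operatorname{Im}h_t(z)+C\Delta(t)|\operatorname{Im}\lambda|^{-3}. \tag{2.7}$$

**Theorem 2.3.** *There are $\varepsilon=\varepsilon(B,\tau)>0$ and $K_0$ with the following property. Call a time $t$* quiet *if $t\ge K_0$ and $E(t)\le\varepsilon t$. Let $t$ be quiet, and let $s$ be either $0$ or a quiet time with $s\le t/2$. Then on $B$,*
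$$
\operatorname{Im}h_t\ge gt,\qquad \log\|V(t,s)\|\le\operatorname{Im}(h_t-h_s)+C(\Delta(t)+\Delta(s)). \tag{2.8}
$$

*Proof.* In Theorem 2.2 choose first $\eta$ small, then $\varepsilon$ small, and then $K_0$ large. We obtain $|h_t-t\Omega|\le gt/2$ on $2B$ at every quiet time. This gives the first inequality, and also
$$\operatorname{Im}(h_t-h_s)\ge2g(t-s)-g(t+s)/2\ge0 .$$
The function $\operatorname{Im}(h_t-h_s)$ is harmonic on $2B$. Apply Lemma 2 and (2.6) to
$$u=\max\{0,\ \log\|V(t,s)\|-\operatorname{Im}(h_t-h_s)\}.$$
This gives the second inequality. ∎

## 3. The HDNLS equation with NZBCs: integrable perturbations

In this section nothing is assumed beyond the standing hypotheses. In particular, there may be infinitely many eigenvalues and spectral singularities.

We use Cartan's estimate in the following form [16, Lecture 11]. Let $f$ be analytic in $|z-z_1|\le2eR$, with $|f(z_1)|=1$ and $|f|\le M$, and let $\xi>0$ be small. Then
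$$\log|f|\ge-\log(15e^3/\xi)\log M$$
in $|z-z_1|\le R$, outside a family of discs whose radii sum to at most $\xi R$.

**Theorem 3.1.** *Let $z_0\in\Gamma$. There is $c=c(z_0,\tau)>0$ with the following property. If $q$ is a solution on $\mathbb R\times[0,\infty)$ and $s_{12}(z_0)\ne0$, then for infinitely many $n$,*
$$E(t)\ge\frac{c\,t}{\log\log t}\qquad\text{for all }t\in[4^n,2\cdot4^n].$$

*Proof.* Suppose that the conclusion fails. Then for every large $n$ there is $t_n\in[4^n,2\cdot4^n]$ with $E(t_n)<ct_n/\log\log t_n$. Write
$$h_n=h_{t_n},\qquad V_n=V(t_n,0),\qquad \Delta_n=\Delta(t_n).$$
For large $n$ the times $t_n$ are quiet, and
$$2t_n\le t_{n+1}\le8t_n,\qquad \Delta_n\log n\le2c\,t_n. \tag{3.1}$$

*Step 1: a lower bound for one row of $V_n$.* Let $r$ be the radius of $B$, and put $z_1=(1+r/20)z_0$. By (2.8), the analytic matrix $e^{ih_n}V_n$ has norm at most $e^{C\Delta_n}$ on $B$. At $z_1$, the inequality $\|V_n\|\ge|\psi(0)|/|\psi(t_n)|$ and (2.7) show that its norm is at least $e^{-C\Delta_n}$.

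Apply Cartan's estimate, with $R=r/8$ and $\xi=n^{-2}$, to an entry that is largest at $z_1$, divided by its value there. Let $\mathbf r_n(z)$ be the row of $V_n$ containing this entry. Then
$$\log|\mathbf r_n(z)|\ge\operatorname{Im}h_n(z)-C\Delta_n\log n \tag{3.2}$$
for $|z-z_0|\le r/20$, outside a union $\mathcal E_n$ of discs whose radii sum to at most $n^{-2}$.

*Step 2: the directions of these rows converge.* Up to sign, $\det(\mathbf r_{n+1};\mathbf r_n)$ is an entry of $V_{n+1}V_n^{-1}=V(t_{n+1},t_n)$. By (2.8), (3.1) and (3.2), outside $\mathcal E_n\cup\mathcal E_{n+1}$ we have
$$
\frac{|\det(\mathbf r_{n+1};\mathbf r_n)|}{|\mathbf r_{n+1}||\mathbf r_n|}\le\exp\big(-2\operatorname{Im}h_n+Cc\,t_n\big)\le e^{-gt_n},
$$
provided $c$ is small. The left-hand side is the chordal distance between $[\mathbf r_n]$ and $[\mathbf r_{n+1}]$ in $\mathbb{CP}^1$.

Since $\sum n^{-2}<\infty$, the Borel–Cantelli lemma applies to the radial projections of the sets $\mathcal E_n$. For almost every point $\zeta$ of the unit circle near $z_0$, a short radial segment centred at $\zeta$ meets only finitely many $\mathcal E_n$. On that segment, $[\mathbf r_n]$ converges uniformly to a continuous limit $[\mathbf r]$.

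*Step 3: identification of the limit.* Fix a point $z\ne\zeta$ of the segment. By (2.1), (2.7) and (3.2),
$$
\frac{|\mathbf r_n(z)\psi(0;z)|}{|\mathbf r_n(z)|}\le\exp\big(-2gt_n+Cc\,t_n+C\Delta_n|\operatorname{Im}\lambda|^{-3}\big).
$$
The right-hand side tends to zero, because $\Delta_n=o(t_n)$. So $\mathbf r(z)\psi(0;z)=0$ on both halves of the segment.

Let $z\to\zeta$ from the two sides. The nonzero row $\mathbf r(\zeta)$ annihilates both $\phi_{+,2}(0,0;\zeta)$ and $\phi_{-,2}(0,0;\zeta)$, so $s_{12}(\zeta)=0$. This holds for almost every $\zeta$ near $z_0$. By continuity $s_{12}(z_0)=0$, which is a contradiction. ∎

## 4. The HDNLS equation with NZBCs: exponentially decaying perturbations

We now assume that, for some $\delta>0$,
$$\int_0^\infty e^{2\delta x}|q(x,0)-q_+|\,dx<\infty. \tag{4.1}$$
Nothing further is required at $-\infty$ or at other times. Exponential decay at $-\infty$ instead of $+\infty$ is covered by the symmetry $x\mapsto-x$ of (1.2).

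The Volterra kernel for $\mu_{+,2}$ is bounded by a multiple of
$$(1+y-x)\,e^{2(y-x)\max(0,-\operatorname{Im}\lambda)},\qquad y>x.$$
This bound is locally uniform in $z\neq0$, including at $z=\pm i$. Hence $\phi_{+,2}(x,0;z)$ extends analytically to $\operatorname{Im}\lambda>-\delta$, and $\phi_{+,1}(x,0;z)$ extends to $\operatorname{Im}\lambda<\delta$. The $t$-equation carries these extensions to all $t\in I$. In particular, $s_{12}$ is analytic where $-\delta<\operatorname{Im}\lambda<0$.

### 4.1. Reflection-less potentials

We recall the Darboux transformation in the form of [19]. Let $\Psi_0(x,t;k)$ be the fundamental solution of the Lax pair for the constant potential $q^{(0)}=q_+$, normalized by $\Psi_0(0,0;k)=\mathbb I$.

Take points $k_1,\dots,k_N$ in the upper half-plane outside $i(0,1]$, with repetitions allowed, and nonzero vectors $c_1,\dots,c_N$. Let $P_j(x,t)$ be the orthogonal projection onto $\Psi_{j-1}(x,t;k_j)c_j$, and define
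$$
\Lambda_j=\mathbb I-\frac{2i\operatorname{Im}k_j}{k-k_j^*}P_j,\qquad
\Psi_j=\Lambda_j(x,t)\Psi_{j-1}\Lambda_j(0,0)^{-1},\qquad
q^{(j)}=q^{(j-1)}+4\operatorname{Im}k_j\,(P_j)_{12}. \tag{4.2}
$$
Each $\Psi_j$ is entire in $k$, has determinant one, and is the normalized fundamental solution for $q^{(j)}$. Each $q^{(j)}$ is a real-analytic solution of the HDNLS equation on $\mathbb R^2$.

We call $q^{(N)}$ a *multi-breather*, and we include the plane wave as the case $N=0$. Repeated points produce the double poles of [1] and the higher-order poles of [5].

**Theorem 4.1.** *If (4.1) holds and $s_{12}\equiv0$ on $\Sigma$, then $q$ is a multi-breather.*

*Proof.* The function $s_{12}$ is analytic where $-\delta<\operatorname{Im}\lambda<0$ and has zero boundary values on $\Sigma$. Hence it vanishes in that region. Taking the Wronskian with $\phi_{+,1}$, we find that $\phi_{-,2}=s_{11}\phi_{+,2}$ there. Since $\phi_{-,2}\ne0$, the function $s_{11}$ has no zeros in that region. By (J2), it has only finitely many zeros in $D_-$.

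The formula $\mu_{+,2}=\mu_{-,2}/s_{11}$ therefore continues $\mu_{+,2}$ meromorphically to $\mathbb C\setminus\{0\}$, with finitely many poles. By (J1) and (J2), $\mu_{+,2}$ is rational in $z$. By (J3), so is $\mu_+$.

Put $G=\mu_+Y_+^{-1}$. By (J3), $G$ is invariant under $z\mapsto-1/z$, so it is a rational function of $k$. It satisfies $G(\infty)=\mathbb I$ and $\det G=1$, and it is unitary for real $k$. At $z=\pm i$ it has at most a simple pole in $z$. Since $k\mp i$ vanishes there to second order, it has no pole. Thus $G$ has no poles on $\mathbb R\cup i[-1,1]$. If $\Psi$ is the normalized fundamental solution for $q$, then
$$\Psi(x,t)\,G(0,0)=G(x,t)\,\Psi_0(x,t). \tag{4.3}$$

Choose a scalar Blaschke product $f(k)$, with $f(\infty)=1$, that cancels the poles of $G(0,0)$ in the upper half-plane. Put $G_0=fG(0,0)$, so that $\det G_0=f^2$.

If $f(k_1)=0$, take $0\neq c_1\in\ker G_0(k_1)$. Then $G_0\Lambda_1(0,0)^{-1}$ is analytic in the upper half-plane and unitary on $\mathbb R$, and its determinant has one zero fewer. After finitely many such steps the determinant has no zeros. By reflection and Liouville's theorem, the remaining matrix is $\mathbb I$. Hence
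$$G_0=\Lambda_N(0,0)\cdots\Lambda_1(0,0).$$

Construct $\Psi_N$ from these data by (4.2). Then $\Psi_NG_0=\Lambda_N\cdots\Lambda_1\Psi_0$, and (4.3) gives
$$\Psi\Psi_N^{-1}=fG\,(\Lambda_N\cdots\Lambda_1)^{-1}.$$
The left-hand side is entire in $k$, and the right-hand side tends to $\mathbb I$ at infinity. So $\Psi=\Psi_N$ and $q=q^{(N)}$. ∎

**Theorem 4.2.** *There is a constant depending only on $k_1,\dots,k_N$ that bounds $H(q^{(N)}(\cdot,t))$ for all $t\in\mathbb R$ and all $c_1,\dots,c_N$.*

*Proof.* It suffices to prove that one step $\tilde q=q+4\operatorname{Im}k\,P_{12}$ of (4.2) satisfies
$$H(\tilde q)\le C(1+H(q)),$$
where, in this proof, $C$ depends only on $k$. Let $z$ correspond to $k$, with $|z|>1$. By Lemma 1, we can choose $\alpha$ with $\int b^2\le CH(q)$.

Let $v$ be the vector in (2.2) associated with the solution that spans the range of $P$. Put
$$w=\frac{|v_1|^2-|v_2|^2}{|v|^2},\qquad d=\frac{2|v_1v_2|}{|v|^2}.$$
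Equation (2.2) gives
$$w_x=2\operatorname{Im}(\lambda+\nu)d^2+O(bd)\ge\operatorname{Im}\lambda\,d^2-Cb^2 .$$
Since $|w|\le1$, it follows that
$$\int d^2\,dx\le C(1+H(q)). \tag{4.4}$$

At each point, $e^{-i\alpha\sigma_3/2}Pe^{i\alpha\sigma_3/2}$ lies within $Cd$ of one of the orthogonal projections $\Pi_1,\Pi_2$ onto the columns of $Y$. A direct calculation gives
$$1+4\operatorname{Im}k\,(\Pi_1)_{12}=z/z^*,\qquad 1+4\operatorname{Im}k\,(\Pi_2)_{12}=z^*/z. \tag{4.5}$$
Both numbers have modulus one, so $||\tilde q|-1|\le|p|+Cd$. Where $|q|\le2$, this yields $||\tilde q|^2-1|\le C(|p|+d)$. Where $|q|>2$, the boundedness of $\tilde q-q$ gives $||\tilde q|^2-1|\le C(|q|^2-1)$.

Finally, $P_x$ is the sum of $(\mathbb I-P)XP$ and its adjoint, and $(\mathbb I-\Pi_j)X_0\Pi_j=0$. Therefore
$$|\tilde q_x|\le|q_x|+C(|p|+d).$$
Combining these bounds with (4.4) proves the claim. ∎

### 4.2. Classification of the long-time behavior

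**Theorem 4.3 (main theorem).** *For every $\tau\in\mathbb R$ and $\delta>0$ there is $c=c(\tau,\delta)>0$ such that every solution satisfying (4.1) has the following behavior.*

1. *If $q(\cdot,0)$ is reflection-less, then $q$ is a multi-breather. It extends to all $t\in\mathbb R$, and $\sup_{t\in\mathbb R}H(q(\cdot,t))<\infty$.*
2. *Otherwise there is $K$, depending only on $\tau$, $\delta$ and $q(\cdot,0)$, such that*
$$185\,H(q(\cdot,t))\ge E(t)\ge c|t|-K\qquad\text{for all }t\in I .$$

*In particular, a solution on $\mathbb R\times[0,\infty)$ that satisfies (4.1) is a multi-breather if and only if $\liminf_{t\to\infty}E(t)/t=0$.*

*Proof.* Part 1 follows from Theorems 4.1 and 4.2. For part 2, first let $t\ge0$.

Choose $z_0\in\Gamma$ and a disc $B$ as in Section 2.4, with $|\operatorname{Im}\lambda|<\delta$ on $B$. In the interior of $B$, fix closed discs
$$B'\subset\{|z|>1\},\qquad B''\subset\{|z|<1\}.$$
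These choices depend only on $\tau$ and $\delta$.

We claim that $s_{12}$ does not vanish identically on $B''$. The function $\lambda$ maps the upper half of the unit disc conformally onto the lower half-plane. So the part of this half-disc where $\operatorname{Im}\lambda>-\delta$ is connected. If $s_{12}$ vanished on $B''$, it would vanish on this part, and hence on $(-1,1)$ and on the upper semicircle. By (J3) it would then vanish on $\Sigma$, contrary to the assumption. Fix $z_*\in B''$ with $s_{12}(z_*)\ne0$.

If $t$ is not quiet, then $E(t)\ge\varepsilon(t-K_0)$. Suppose that $t$ is quiet, and consider
$$f(z)=e^{ih_t(z)}\,V(t,0;z)\,\phi_{+,2}(0,0;z).$$
By (4.1), $f$ is analytic on all of $B$. Estimates (2.8) and (2.7) give
$$\log|f|\le C\Delta(t)\ \text{ on }B,\qquad \log|f|\le-2gt+C\Delta(t)\ \text{ on }B'.$$
Let $\kappa>0$ be the minimum over $B''$ of the harmonic measure of $\partial B'$ in $B\setminus B'$. The two-constants theorem gives
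$$\log|f(z_*)|\le-2\kappa gt+C\Delta(t).$$

Now evaluate the conserved Wronskian at $z_*$ and at time $t$. Using (2.7) for $\phi_{-,2}$, we obtain
$$
|\gamma s_{12}(z_*)|\le e^{\operatorname{Im}h_t(z_*)}|f(z_*)|\,|\phi_{-,2}(0,t;z_*)|\le e^{-2\kappa gt+C\Delta(t)} .
$$
The left-hand side is a positive number determined by $q(\cdot,0)$. Hence $E(t)\ge(2\kappa g/C)t-K$. Part 2 for $t\ge0$ follows with $c=\min(\varepsilon,2\kappa g/C)$.

Theorems 2.1 and 2.2 hold for either sign of $t$. For $t<0$, choose $z_0$ on the upper semicircle with $\operatorname{Im}\Omega(z_0)<0$. Then repeat Theorem 2.3 and the argument above with $|t|$ and $-\Omega$ in place of $t$ and $\Omega$. ∎

### 4.3. Instability of the breather solutions

**Theorem 4.4.** *Let $q^{(N)}$ be any multi-breather, $N\ge0$. Let $q$ be a solution such that $q(\cdot,0)-q^{(N)}(\cdot,0)$ has compact support and is not identically zero. Then*
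$$\|q(\cdot,t)-q^{(N)}(\cdot,t)\|_{L^2}^2\ge c|t|-K\qquad\text{for all }t\in I,$$
*where $c>0$ depends only on $\tau$ and $q^{(N)}$. The same bound holds with $q^{(N)}$ replaced by any multi-breather having the same points $k_j$, after any translation and phase rotation.*

*Proof.* Suppose that $q^{(j-1)}(\cdot,0)$ converges exponentially at $+\infty$ to a constant of modulus one. By Levinson's asymptotic theorem for linear systems, $P_j$ converges exponentially to the projection onto an eigenvector of the limiting matrix $X$. By (4.2) and (4.5), $q^{(j)}(\cdot,0)$ also converges exponentially to a constant of modulus one. By induction, $q(\cdot,0)$ satisfies (4.1), with $\delta$ depending only on $q^{(N)}$.

Multi-breathers are real-analytic, and two different real-analytic functions cannot agree outside a compact set. So $q$ is not a multi-breather, and part 2 of Theorem 4.3 applies. For any function $\tilde q$, definition (1.3) gives
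$$E(q)\le2E(\tilde q)+2\|q-\tilde q\|_{L^2}^2 .$$
By Lemma 1 and Theorem 4.2, $E(\tilde q)$ is bounded uniformly over the stated family. The result follows. ∎

## 5. Conclusions and discussions

In [1, 5], the reflection-less solutions of (1.2) are constructed from a prescribed finite set of poles. Here we have characterized them by their dynamics. Under one-sided exponential decay, finiteness of the set of poles is a conclusion, the energy of these solutions is bounded, and every other solution gains energy at least linearly in time.

The steepest descent results [7–10] give the pointwise profile of the solution in space-time regions, which our theorems do not. They require restrictions on the spectrum and, for the contour deformations, analytic continuation of the reflection coefficient. Theorems 3.1 and 4.3 need no restriction on eigenvalues or spectral singularities, and Theorem 3.1 needs no analytic continuation.

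For $\tau=0$, Muñoz [11] proved that the Peregrine and Kuznetsov–Ma breathers are unstable. The review [12] notes that a deeper connection between breather stability and modulational instability was expected but unproved. Theorem 4.4 gives such a connection for all exponentially localized multi-breathers and all compactly supported perturbations, with a rate.

Several ideas used here have earlier sources. The role of the reflection coefficient on the cut is from [6]. Entire fundamental solutions were used to bypass spectral singularities by Bilman and Miller [20]. Steps 2 and 3 in the proof of Theorem 3.1 are modelled on Gonchar's treatment of rapid rational approximation [17]. Subharmonic estimates for transfer matrices are standard in the theory of Lyapunov exponents [18]. The factorization in Theorem 4.1 is the classical one for rational unitary matrix functions (see [19]).

We close with the limits of the results.

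- The theorems are a priori estimates for solutions in the class of Section 2, and we have not proved existence in that class. For $\tau=0$, global well-posedness for $H^1$ perturbations of the plane wave is established in [13].
- The linear rate agrees with the wedge of width proportional to $t$ found in [7], but we have not proved a matching upper bound.
- We do not know whether the factor $\log\log t$ in Theorem 3.1 can be removed. We also do not know whether, for merely integrable data, the vanishing of $s_{12}$ on $\Gamma$ implies sublinear growth.
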